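\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{exm}{Example}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\pH}{\overline H}
\DeclareMathOperator{\sgn}{sgn}

\title[Hook length bijections for $d$-complete posets]{Bijections for the hook length formula:\\ $d$-complete posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konvalinka proved the branching rule for shifted hook lengths by a bijection, and conjectured that a bijection of the same kind exists for every $d$-complete poset. We prove this conjecture by a single construction that does not use the classification of these posets, and we give a weighted version. We also construct a bijection for the hook length formula itself, and for its skew generalization, for every $d$-complete poset. All the maps run in polynomial time.
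\end{abstract}

\maketitle

\section{Introduction}

For $k\ge3$, the \emph{double-tailed diamond} $d_k(1)$ is the poset with two incomparable elements, its \emph{sides}, a chain of $k-2$ elements above them, and a chain of $k-2$ elements below them. A \emph{$d_k$-interval} of a poset is an interval isomorphic to $d_k(1)$, and a \emph{$d_k^-$-set} is a convex subset isomorphic to $d_k(1)$ without its top. A finite poset is \emph{$d$-complete} \cite{Pr1,NO} if, for all $k$, every $d_k^-$-set can be completed to a $d_k$-interval by a top element, the top of a $d_k$-interval covers nothing outside the interval, and no two $d_k^-$-sets differ only in their minimal elements. Young diagrams, shifted Young diagrams and rooted trees are $d$-complete, and so is every upper set of a $d$-complete poset.

\medskip

Throughout, $P$ is a $d$-complete poset with $n$ elements. If $z$ is the top of a $d_k$-interval $[z',z]$ with sides $x,y$, its \emph{hook length} is $h_z=h_x+h_y-h_{z'}$. Otherwise $h_z=|\set{y\colon y\le z}|$. As in \cite[\S7]{Kon}, the \emph{hook} $H_z$ consists of $z$ and of those $y<z$ whose deletion from the poset $\set{x\colon x\ge y}$ lowers the hook length of $z$ in that poset. The \emph{punctured hook} is $\pH_z=H_z\setminus\set z$. For ordinary and shifted diagrams these are the usual hooks. We write $[n]=\set{1,\dots,n}$.

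\medskip

Let $\cL(P)$ be the set of linear extensions of $P$. The hook length formula of Peterson and Proctor \cite{Pr3} reads
\begin{equation}\label{hlf}
|\cL(P)|\cdot\prod_{z\in P}h_z=n!.
\end{equation}
For example, $d_4(1)$ has two linear extensions, and $2\cdot(5\cdot4\cdot3\cdot3\cdot2\cdot1)=6!$. For a minimal element $c$, put $A_c=\set{z\colon c\in\pH_z}$. Deleting $c$ lowers the hook lengths on $A_c$ by one and preserves the others. So, by induction, \eqref{hlf} is equivalent to the \emph{branching rule}
\begin{equation}\label{branch}
n\prod_{z\notin\min P}(h_z-1)=\sum_{c\in\min P}\ \prod_{z\in A_c}h_z\prod_{z\notin A_c\cup\min P}(h_z-1).
\end{equation}

The left-hand side of \eqref{branch} is the size of the set $\cF$ of pairs $(z,F)$, where $z\in P$ and $F$ assigns a \emph{label} $F_y\in\pH_y$ to every non-minimal $y$. The right-hand side is the size of $\cG=\bigsqcup_c\cG_c$. Here an \emph{arrangement} $G\in\cG_c$ is an assignment of the same kind, except that $G_y=y$ is also allowed for $y\in A_c$. In that case $G$ has a \emph{dot} at $y$. Let $\cG_c^k$ be the set of arrangements in $\cG_c$ with $k$ dots.

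\medskip

For Young diagrams, \eqref{branch} is proved by the hook walk of Greene, Nijenhuis and Wilf \cite{GNW}, which was made into a bijection in \cite{Zei,CKP}. For shifted diagrams the walk is due to Sagan \cite{Sag} and the bijection to Konvalinka \cite{Kon}. Konvalinka builds it from two maps, $s$ (start) and $e$ (erase), and conjectures in \cite[\S7]{Kon} that such maps exist for all $d$-complete posets. In this generality several other proofs of \eqref{hlf} are available. Nakada and Okamura \cite{NOk} analyze the hook walk by means of Nakada's colored hook formula \cite{Nak}. Kim and Yoo \cite{KY} use $q$-integrals and Proctor's classification. Naruse and Okada \cite{NO} use equivariant $K$-theory and obtain a skew formula as well. Nguyen, Vulakh and Woodruff \cite{NVW} compare the volumes of two polytopes through a piecewise-linear version of RSK. These arguments do not supply the maps $s$ and $e$.

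\medskip

Our main result is that the conjecture is true. (See \S\ref{wording} for two small points about its wording.)

\begin{thm}\label{main}
For every $d$-complete poset $P$ and every $c\in\min P$ there are explicit maps $s=s_c\colon\cG_c\to P$ and $e=e_c\colon\cG_c\to\cG_c$ such that $s(G)$ depends only on the set of dots of $G$, and the following hold.
\begin{enumerate}
\item[(P1)] On $\cG_c^0$ we have $s(G)=c$ and $e(G)=G$. For $k\ge1$, $e$ maps $\cG_c^k$ to $\cG_c^{k-1}$.
\item[(P2)] If $G$ has a dot, then $e(G)_{s(G)}=s(e(G))\in\pH_{s(G)}$, and $e(G)_y=G_y$ for all $y\not\le s(G)$.
\item[(P3)] If $G'\in\cG_c^k$ and $G'_z=s(G')\ne z$, then exactly one $G\in\cG_c^{k+1}$ has $s(G)=z$ and $e(G)=G'$.
\end{enumerate}
The map $\Phi$ that sends $G\in\cG_c^k$ to $(s(G),e^k(G))$ is a bijection $\cG\to\cF$. Both $\Phi$ and $\Phi^{-1}$ are computable in time polynomial in $n$.
\end{thm}

To pass from \eqref{branch} to \eqref{hlf} one has to cancel common factors, so Theorem \ref{main} does not yet match the two sides of \eqref{hlf} with each other. Such bijections are known for ordinary and shifted diagrams, see for instance \cite{NPS,Fis}. Our method gives one in general.

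\begin{thm}\label{direct}
For every $d$-complete poset $P$ there is an explicit insertion algorithm that defines a bijection
$$[n]\times[n-1]\times\dots\times[1]\longrightarrow\cL(P)\times\prod_{z\in P}H_z.$$
It makes at most $n^3/6$ bumps, and both it and its inverse run in polynomial time.
\end{thm}

The same algorithm proves the skew formula of Naruse and Okada bijectively, with one variable for each color.

\medskip

Section \ref{roots} describes hooks in terms of roots. Section \ref{outline} contains the formal part of the argument, and Section \ref{details} constructs $s$ and $e$. In Section \ref{comparison} we specialize to diagrams and compare with \cite{Kon}. Section \ref{weights} treats weighted formulas, and Section \ref{insertion} proves Theorem \ref{direct} and its skew version. Section \ref{final} collects some remarks.

\section{Hooks and roots}\label{roots}

We rely on the description of $d$-complete posets by minuscule Weyl group elements, due to Proctor \cite{Pr2,Pr3} and Stembridge \cite{Ste}. The facts (R1)--(R3) below are collected in \cite[\S2]{NO}; for disconnected $P$ they are applied to each component.

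\begin{enumerate}
\item[(R1)] The poset $P$ has a canonical coloring by the vertices of a forest $\Gamma$. If one element covers another, their colors are adjacent. Elements with equal or adjacent colors are comparable.
\end{enumerate}

Take a real vector space with basis $\Lambda$ and $\alpha_i$, $i\in\Gamma$, and the following symmetric form. The product $(\alpha_i,\alpha_j)$ is $2$ if $i=j$, $-1$ if $i,j$ are adjacent, and $0$ otherwise. The product $(\Lambda,\alpha_i)$ is $1$ if $i$ is the color of a maximal element, and $0$ otherwise. Finally $(\Lambda,\Lambda)=0$. For $(\gamma,\gamma)=2$, let $\sigma_\gamma$ be the reflection $\xi\mapsto\xi-(\xi,\gamma)\gamma$. The $\sigma_{\alpha_i}$ generate a Coxeter group $W$, and a \emph{root} is an image of some $\alpha_i$ under $W$. The \emph{height} of a combination of the $\alpha_i$ is the sum of its coefficients.

Recall \cite[Chapter 5]{Hum} that the coefficients of a root are all nonnegative or all nonpositive, and that $\sigma_\gamma\in W$ for each root $\gamma$. If $v=\sigma_{\alpha_{i_1}}\cdots\sigma_{\alpha_{i_k}}$ is reduced, then the positive roots made negative by $v^{-1}$ are the $k$ distinct roots $\sigma_{\alpha_{i_1}}\cdots\sigma_{\alpha_{i_{j-1}}}\alpha_{i_j}$. We call them the \emph{inversions} of $v$. Note also that the difference of two roots is a root exactly when their product is $1$.

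For $p\in P$ of color $i$, write $\alpha_p=\alpha_i$ and $\sigma_p=\sigma_{\alpha_i}$. For $S\subseteq P$, put $\alpha(S)=\sum_{p\in S}\alpha_p$ and $\Lambda_S=\Lambda-\alpha(S)$. Let $p_1,\dots,p_n$ be any \emph{bottom-up listing} of $P$, meaning that $p_j<p_k$ implies $j<k$. The reverse of such a listing is \emph{top-down}.

\begin{enumerate}
\item[(R2)] The word $w=\sigma_{p_1}\cdots\sigma_{p_n}$ is reduced. If $U$ is an upper set and $p$ is maximal in $P\setminus U$, then $(\Lambda_U,\alpha_p)=1$, that is, $\sigma_p\Lambda_U=\Lambda_{U\cup\set p}$.
\item[(R3)] The root $\beta_z=\sigma_{p_1}\cdots\sigma_{p_{k-1}}\alpha_z$, where $z=p_k$, does not depend on the listing, and its height is $h_z$.
\end{enumerate}

These statements also hold for each upper set of $P$ with the restricted coloring. Put $\mu=\Lambda_P=w\Lambda$. The next lemma is known in substance (compare \cite{Nak,NOk}). We prove it in order to connect it with our definition of $H_z$.

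\begin{lemma}\label{hooks}
Let $y,z$ be distinct elements of $P$.
\begin{enumerate}
\item[(a)] A positive root $\gamma$ satisfies $(\mu,\gamma)\ge-1$, with equality if and only if $\gamma=\beta_p$ for some $p\in P$.
\item[(b)] The product $(\beta_y,\beta_z)$ is $0$ or $1$. It is $0$ if $y,z$ are incomparable, and $1$ if $z$ covers $y$.
\item[(c)] The following are equivalent: $y\in\pH_z$; \ $y<z$ and $(\beta_y,\beta_z)=1$; \ $\beta_z-\beta_y$ is a positive root.
\item[(d)] For every $p\in P$ we have $\beta_p=\alpha(H_p)$. In particular $|H_p|=h_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (R2), $(\mu,\beta_{p_k})=(\sigma_{p_k}\cdots\sigma_{p_n}\Lambda,\alpha_{p_k})=-1$. Any other positive root $\gamma$ is not an inversion of $w$, so $(\mu,\gamma)=(\Lambda,w^{-1}\gamma)\ge0$.

(b) If $y,z$ are incomparable or $z$ covers $y$, we can list $z$ immediately after $y$. Then $(\beta_y,\beta_z)=-(\alpha_y,\alpha_z)$, and (R1) applies. In general, suppose that $y=p_j$ is listed before $z$. Passing to the upper set $\set{p_j,\dots,p_n}$ transforms both roots by the same element of $W$, so we may assume that $j=1$ and $\beta_y=\alpha_y$.

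Let $g=(\beta_y,\beta_z)$. If $g<0$, the positive root $\beta_z-g\beta_y$ has product $g-1$ with $\mu$, contrary to (a). Suppose that $g\ge2$. Then $\beta_z$ is none of the $\alpha_i$, so it has height at least $2$. The positive root $g\beta_z-\beta_y$ has product $1-g$ with $\mu$, so $g=2$. Now the vectors $\gamma_r=\beta_y+r(\beta_z-\beta_y)$, $r\ge0$, satisfy $\gamma_{r+1}=-\sigma_{\gamma_r}\gamma_{r-1}$. They are infinitely many positive roots with $(\mu,\gamma_r)=-1$, again contrary to (a).

(c), (d) Let $z=p_k$. For $j\le k$, the root attached to $z$ in the upper set $\set{p_j,\dots,p_n}$ is the positive root $\theta_j=\sigma_{p_j}\cdots\sigma_{p_{k-1}}\alpha_z$. For $j<k$,
\begin{equation}\label{theta}
\theta_{j+1}=\sigma_{p_j}\theta_j=\theta_j-(\beta_{p_j},\beta_z)\,\alpha_{p_j}.
\end{equation}
For $y<z$, choose a listing that ends with $\set{x\colon x\ge y}$ and take heights in \eqref{theta}. This gives the first equivalence in (c). Summing \eqref{theta} over $j$ gives (d).

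Suppose that $y=p_j<z$ and $(\beta_y,\beta_z)=1$. Then $\beta_z-\beta_y=v\theta_{j+1}$, where $v=\sigma_{p_1}\cdots\sigma_{p_{j-1}}$. If this root were negative, then $\beta_y-\beta_z$ would be an inversion of $v$, hence one of the $\beta_p$. That is impossible, since it is orthogonal to $\mu$. Conversely, if $\beta_z-\beta_y$ is a positive root, then $(\beta_y,\beta_z)=1$. So $y$ and $z$ are comparable, and what we just proved excludes $z<y$.
\end{proof}

\section{Outline of the bijection}\label{outline}

The reduction to (P1)--(P3) is Konvalinka's \cite[\S2]{Kon}. We include the short proof.

\begin{prop}\label{formal}
If $s$ and $e$ satisfy {\rm(P1)--(P3)} for every $c$, then $\Phi$ is a bijection.
\end{prop}

\begin{proof}
The \emph{hook walk} of $(z,F)\in\cF$ starts at $z$ and moves from $y$ to $F_y$ until it reaches a minimal element. For $G\in\cG_c^k$, put $G^i=e^{k-i}(G)$, $z_i=s(G^i)$ and $F=G^0$. By (P1) and (P2), $z_k>\dots>z_0=c$, and $G^{i-1}$ agrees with $F$ at all $y\not\le z_{i-1}$. Hence $F_{z_i}=G^{i-1}_{z_i}=z_{i-1}$, so $z_k\to\dots\to z_0$ is the hook walk of $\Phi(G)$.

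Conversely, let $(z,F)\in\cF$ have hook walk $z_k\to\dots\to z_0=c$. A preimage corresponds to a sequence $G^i\in\cG_c^i$ with $G^0=F$, $s(G^i)=z_i$ and $e(G^i)=G^{i-1}$. Once $G^0,\dots,G^{i-1}$ are found, (P2) gives $G^{i-1}_{z_i}=F_{z_i}=s(G^{i-1})$. By (P3) there is exactly one choice of $G^i$.
\end{proof}

We shall define $s$ by a product of reflections, one for each dot. This expresses $h_{s(G)}-1$ as a sum of the numbers $h_a-1$ over the dots $a$, with signs. The negative terms are handled by the following form of the principle of Garsia and Milne \cite{GM}.

\begin{lemma}\label{paths}
Let $\varphi\colon X\sqcup M^-\to M^+$ and $\psi\colon M^+\to M^-\sqcup Y$ be bijections of finite sets. Applying $\varphi,\psi,\varphi,\psi,\dots$ until $Y$ is reached defines a bijection $X\to Y$. Its inverse is obtained by reversing the steps.
\end{lemma}

\begin{proof}
The arrows of $\psi\varphi$ form cycles inside $M^-$ and disjoint paths from $X$ to $Y$. Every element of $X$ starts a path, and every element of $Y$ ends one.
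\end{proof}

In general these paths can be very long. In both of our applications each round moves one element of a subset of $P$ in a fixed direction, which keeps them short.

\section{Construction of the maps $s$ and $e$}\label{details}

Fix $c\in\min P$ and a bottom-up listing with $p_1=c$, and write $\alpha=\alpha_c=\beta_c$. We \emph{read} $P$ in the opposite order, from the top down. Let $a_1,\dots,a_m$ be the elements of $A_c$ in reading order. By Lemma \ref{hooks}, $z\in A_c$ if and only if $(\beta_z,\alpha)=1$. Put
$$u_t=\beta_{a_t}-\alpha,\qquad \rho_t=\sigma_{u_t}.$$
Then $u_t$ is a positive root of height $|\pH_{a_t}|$, with $(u_t,\alpha)=-1$ and $(u_t,\mu)=0$. In particular $\rho_t$ fixes $\mu$.

\subsection*{The starting element}

Given a set of dots $A\subseteq A_c$, define roots $\xi_0,\dots,\xi_m$ by
\begin{equation}\label{xi}
\xi_0=\alpha,\qquad \xi_t=\begin{cases}\rho_t\,\xi_{t-1}&\text{if }a_t\in A,\\ \xi_{t-1}&\text{if }a_t\notin A.\end{cases}
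\end{equation}
The \emph{sign} of a dot $a_t\in A$ is $\varepsilon_t=-(\xi_{t-1},u_t)$, so that $\xi_t=\xi_{t-1}+\varepsilon_tu_t$. Deleting a dot changes $\xi_m$ if and only if its sign is nonzero.

\begin{lemma}\label{start}
There is a unique $z\in P$ with $\xi_m=\beta_z$. Moreover:
\begin{enumerate}
\item[(a)] every dot has sign $1$, $0$ or $-1$;
\item[(b)] every dot is $\le z$;
\item[(c)] if $z\in A$, then $z$ has sign $1$ and all other dots have sign $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniqueness is clear, and $z=c$ if $A=\emptyset$. Let $A\neq\emptyset$. Since $(\mu,\xi_t)=-1$, Lemma \ref{hooks}(a) shows that $\xi_t$ is one of the $\beta_p$ whenever it is positive. We claim that from the first dot on, we are always in one of two states:
\begin{enumerate}
\item[(I)] $\xi_t=\beta_x$ with $x\in\set{a_1,\dots,a_t}$, and every dot read so far is $\le x$;
\item[(II)] $\xi_t=\beta_x+\beta_y-\alpha$ with $x,y\in\set{a_1,\dots,a_t}$, and every dot read so far is $\le x$ or $\le y$.
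\end{enumerate}
In state (II) the root $\xi_t$ is positive, say $\xi_t=\beta_p$. Both $\beta_p-\beta_x$ and $\beta_p-\beta_y$ are positive roots, so $p>x,y$. Also $(\beta_p,\alpha)=0$, so $p\notin A_c$.

The first dot has sign $1$ and leads to state (I), with $x$ equal to that dot. Let $b=a_t$ be a later dot. It is read after $x$, so $(\beta_x,\beta_b)=1$ implies $b\in\pH_x$. The same holds for $y$.

If we are in state (I), then $\varepsilon_t=1-(\beta_x,\beta_b)\in\set{0,1}$. For $\varepsilon_t=0$ we have $b<x$, and the state persists. For $\varepsilon_t=1$ we pass to state (II) with $y=b$.

If we are in state (II), with $\xi_{t-1}=\beta_p$, then
$$\varepsilon_t=-(\beta_p,\beta_b)=1-(\beta_x,\beta_b)-(\beta_y,\beta_b),$$
and this is $0$ or $-1$ because $p\ne b$. For $\varepsilon_t=0$ we have $b<x$ or $b<y$, and the state persists. For $\varepsilon_t=-1$ we have $b\in\pH_x\cap\pH_y$. So $\xi_t=\beta_x+\beta_y-\beta_b$ exceeds each of $\beta_x,\beta_y$ by a positive root, and hence $\xi_t=\beta_{x'}$ with $x'>x,y$. Since $(\beta_{x'},\alpha)=1$, the element $x'$ lies in $A_c$, and it is read before $x$. We are in state (I) with $x'$ in place of $x$.

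This proves the claim, the existence of $z$, (a) and (b). If $z\in A$, then the final state is (I) with $x=z$, and $z$ is the first dot by (b). As $x$ increases strictly at every return to state (I), that state was never left. This gives (c).
\end{proof}

We define $s(A)=z$, and $s(G)=s(A)$ for an arrangement $G$ with set of dots $A$. Thus $s(\emptyset)=c$, and $s(A)>c$ for $A\ne\emptyset$. If $A^+$ and $A^-$ are the sets of dots of sign $1$ and $-1$, then \eqref{xi} gives
\begin{equation}\label{balance}
(\beta_{z}-\alpha)+\sum_{a\in A^-}(\beta_a-\alpha)=\sum_{b\in A^+}(\beta_b-\alpha).
\end{equation}
Taking heights, we obtain a bijection
$$\tau_A\colon\ \pH_z\sqcup\bigsqcup_{a\in A^-}\pH_a\longrightarrow\bigsqcup_{b\in A^+}\pH_b.$$
Any fixed choice will do. To be definite, arrange the hooks on each side in reading order, do the same within each hook, and match the two lists term by term.

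\subsection*{Slots}

Let $B\subseteq A_c$ and $z\in P$, with $z\ne s(B)$. An element $a\in A_c\setminus B$ is a \emph{$z$-slot} of $B$ if $s(B\cup\set a)=z$. Its \emph{sign} is the sign of the dot $a$ in $B\cup\set a$. This is $\pm1$, because $z\ne s(B)$. The following lemma is the key to the construction.

\begin{lemma}[Alternation]\label{alternation}
In reading order, the signs of the $z$-slots of $B$ are $+,-,+,-,\dots$. The number of $z$-slots is odd if and only if $s(B)\in\pH_z$.
\end{lemma}

\begin{proof}
Let $\xi_t$ be the sequence \eqref{xi} for $B$. Let $\eta_t$ be the sequence of roots that satisfies the same recursion and ends with $\eta_m=\beta_z$. The vectors $\delta_t=\eta_t-\xi_t$ lie in one $W$-orbit and are orthogonal to $\mu$.

An element $a_t\notin B$ is a slot if and only if $\rho_t\xi_t=\eta_t$. In that case $\delta_t=\varepsilon_tu_t$, where $\varepsilon_t$ is the sign of the slot. Conversely, if $\delta_t=\pm u_t$, then $\rho_t$ interchanges $\xi_t$ and $\eta_t$, since they have the same norm. So the slots are the $a_t\notin B$ with $\delta_t=\pm u_t$. If $\delta_m=\beta_z-\beta_{s(B)}$ is not a root, there are no slots, and $s(B)\notin\pH_z$ by Lemma \ref{hooks}(c). Assume from now on that all $\delta_t$ are roots.

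For a root $\gamma$ orthogonal to $\mu$ and $0\le t\le m$, let $\sgn_t(\gamma)$ be the usual sign of $\gamma$, reversed if $\gamma\in\set{\pm u_{t+1},\dots,\pm u_m}$. We claim that
\begin{equation}\label{sgn}
\sgn_t(\rho_t\gamma)=\sgn_{t-1}(\gamma)\qquad(1\le t\le m).
\end{equation}
Let $a_t=p_k$ and $v=\sigma_{p_2}\cdots\sigma_{p_{k-1}}$. The inversions of $v$ are the roots $\sigma_c\beta_{p_j}$ with $2\le j<k$. For $p_j\in A_c$ these are $u_{t+1},\dots,u_m$. For $p_j\notin A_c$ we get $\beta_{p_j}$, which is not orthogonal to $\mu$. Hence $\sgn_t(\gamma)$ is the sign of $v^{-1}\gamma$. In the same way, $\sgn_{t-1}(\gamma)$ is the sign of $(v\sigma_{p_k})^{-1}\gamma$. Since $v\alpha_{p_k}=u_t$, we have $v\sigma_{p_k}=\rho_tv$, and \eqref{sgn} follows.

Now follow $\sgn_t(\delta_t)$ as $t$ goes from $0$ to $m$. By \eqref{sgn} it does not change when $a_t\in B$. When $a_t\notin B$, it changes exactly if $\delta_t=\pm u_t$. So it changes precisely at the slots, and its new value is the sign of the slot.

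The initial value is $-$. Indeed, $\delta_0=\eta_0-\alpha$ is a root, so $(\eta_0,\alpha)=1$ and $(\delta_0,\alpha)=-1$. If $\delta_0$ is positive, so is $\eta_0$. Then $\eta_0=\beta_a$ with $a\in A_c$, and $\delta_0$ is one of the $u_t$. If $\delta_0$ is negative, it is none of the $-u_t$, because $(-u_t,\alpha)=1$. In both cases $\sgn_0(\delta_0)=-$.

The final value is the usual sign of $\beta_z-\beta_{s(B)}$. By Lemma \ref{hooks}(c), it is $+$ if and only if $s(B)\in\pH_z$.
\end{proof}

\subsection*{Removing a dot}

On $\cG_c^0$ let $e$ be the identity. For $G\in\cG_c^{k+1}$, put $z=s(G)$ and compute $e(G)$ as follows. The element $z$ stays fixed throughout.

\begin{enumerate}
\item[(E0)] If there is a dot at $z$, remove it, put $b=z$, and go to (E2). Otherwise pick up the label of $z$, as an element of $\pH_z$.
\item[(E1)] Let $A$ be the current set of dots. The map $\tau_A$ sends the label in hand to some $y\in\pH_b$ with $b\in A^+$. Replace the dot at $b$ by the label $y$.
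\item[(E2)] Let $B$ be the current set of dots, so that $b$ is a positive $z$-slot of $B$. If $b$ is the last $z$-slot, write the label $s(B)$ at $z$ and stop. Otherwise let $a$ be the next $z$-slot. Pick up the label of $a$, as an element of $\pH_a$, put a dot at $a$, and go to (E1).
\end{enumerate}

We call a return from (E2) to (E1) a \emph{bump}.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $k\ge0$ and a non-minimal $z$, and let
$$X=\set{G\in\cG_c^{k+1}\colon s(G)=z},\qquad Y=\set{G'\in\cG_c^k\colon G'_z=s(G')\ne z}.$$
We show that the algorithm is well defined and gives a bijection $X\to Y$. A \emph{configuration} $(B,L)$ consists of a $k$-element set $B\subseteq A_c\setminus\set z$ with $s(B)\ne z$, and of labels $L_y\in\pH_y$ for all non-minimal $y\notin B\cup\set z$. Let $M^\pm$ be the set of triples $(B,L,b)$, where $(B,L)$ is a configuration and $b$ is a $z$-slot of $B$ of sign $\pm$. The \emph{support} of such a triple is $B\cup\set b$, and the support of $G\in X$ is its set of dots. Every support $A$ has $k+1$ elements and satisfies $s(A)=z$.

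Steps (E0) and (E1) define a bijection $\varphi\colon X\sqcup M^-\to M^+$. To see this, fix the support $A$ and the labels outside $A\cup\set z$. If $z\in A$, then by Lemma \ref{start}(c) these data belong to one element of $X$, to no element of $M^-$, and to one element of $M^+$, which has $b=z$. Step (E0) matches the two. If $z\notin A$, then the elements of $X$ with these data correspond to the labels in $\pH_z$, and the elements of $M^\pm$ correspond to the choices of $b\in A^\pm$ and $L_b\in\pH_b$. They are matched by $\tau_A$, which is step (E1).

Step (E2) defines a bijection $\psi\colon M^+\to M^-\sqcup Y$. Indeed, forgetting the label at $z$ identifies $Y$ with the set of configurations with $s(B)\in\pH_z$. Fix a configuration. By Lemma \ref{alternation}, passing to the next slot matches its positive slots with its negative slots, except that the last positive slot is left over exactly when $s(B)\in\pH_z$.

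By Lemma \ref{paths}, $e$ is a bijection $X\to Y$. This gives (P1), (P3) and the first half of (P2). The algorithm changes only $z$ and elements of supports, and these are $\le z$ by Lemma \ref{start}(b). This is the second half of (P2). By Proposition \ref{formal}, $\Phi$ is a bijection.

Finally, a bump replaces an element of the support by a later one, so it increases $\sum_{a_t\in A}t$. Hence each evaluation of $e$, forward or backward, has at most $(k+1)(m-k-1)\le n^2/4$ bumps. Each round requires $O(n)$ evaluations of \eqref{xi} and one of $\tau_A^{\pm1}$. So $\Phi$ and $\Phi^{-1}$ take polynomial time.
\end{proof}

\begin{exm}
Let $P=d_4(1)$, with elements $p>a_1>a_2,a_3>a_4>c$. The roots $u_1,\dots,u_4$ have heights $3,2,2,1$, and $u_1+u_4=u_2+u_3=\beta_p-\alpha$. Take $z=a_1$ and $k=2$. The supports are $\set{a_1,a_2,a_3}$, with signs $+,0,0$, and $A=\set{a_2,a_3,a_4}$, with signs $+,+,-$. We ignore the label of $p$, which never changes. Then $X$ has one element with the first support and three with the second.

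For the first element, (E0) leaves $B=\set{a_2,a_3}$. Here $s(B)=p$ is not in the hook of $a_1$, and accordingly $B$ has a second slot, $a_4$. We put a dot there and pick up its label. All four elements now pass through
$$\tau_A\colon\pH_{a_1}\sqcup\pH_{a_4}\to\pH_{a_2}\sqcup\pH_{a_3}.$$
Two of them end with dots $\set{a_3,a_4}$ and the label $a_3$ at $z$. The other two end with dots $\set{a_2,a_4}$ and the label $a_2$ at $z$. These are the four elements of $Y$.
\end{exm}

\section{Comparison with Konvalinka's bijection}\label{comparison}

In a Young diagram, $A_c$ consists of the other squares in the row and in the column of the corner $c$. The first dot in the row and the first dot in the column have sign $1$, and all other dots have sign $0$. There are no bumps, and with a suitable choice of $\tau_A$ we recover the bijection of \cite{CKP} as presented in \cite[\S2]{Kon}.

\medskip

In a shifted diagram, one of two distinct squares $(i,j)$, $(i',j')$ lies in the hook of the other exactly when $\set{i,j+1}$ meets $\set{i',j'+1}$. So the roots $\beta_{(i,j)}$ have the same products as the vectors $\mathbf v_i+\mathbf v_{j+1}$, where the $\mathbf v_i$ are orthonormal. Since $s$ is determined by these products, it has the following description for the corner $c=(r,\ell)$. Start with the pair $\set{r,\ell+1}$, and read the dots by rows, from left to right and from top to bottom. Each dot acts on the pair by a transposition:
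$$(i,r-1)\colon\ i\leftrightarrow\ell+1,\qquad (i,\ell)\colon\ i\leftrightarrow r,\qquad (r,j)\colon\ j+1\leftrightarrow\ell+1.$$
If the final pair is $\set{i<i'}$, the starting square is $(i,i'-1)$.

\medskip

This rule takes the place of the five cases in \cite[\S4]{Kon}, and bumping takes the place of flipping the snake. The two bijections are not the same. In the shape $321$, the dots $(1,3),(2,2),(2,3)$ give the starting square $(1,2)$ here and $(1,1)$ in \cite{Kon}.

\section{Weighted formulas}\label{weights}

We now regard the $\alpha_i$ as independent variables, so that $\beta_z$ is a weighted hook length. Write $y\to y'$ if $y'\in\pH_y$.

\begin{thm}\label{weighted}
For $c\in\min P$, $z\in P$ and $k\ge0$,
$$\sum_{z=z_k\to\dots\to z_0=c}\ \prod_{i=1}^k\frac1{\beta_{z_i}-\alpha_c}\ =\sum_{\substack{A\subseteq A_c,\ |A|=k\\ s_c(A)=z}}\ \prod_{a\in A}\frac1{\beta_a-\alpha_c}.$$
\end{thm}

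\begin{proof}
Let $Q=\set{s(A)\colon\emptyset\ne A\subseteq A_c}$. This set contains $A_c$. By the proof of Proposition \ref{formal}, it also contains every element other than $c$ of a hook walk that ends at $c$. For $y\in Q$, the states (I) and (II) show that $\beta_y-\alpha_c$ is a sum of one or two positive roots. Its height is $|\pH_y|$, so we can give the labels in $\pH_y$ weights of the form $\alpha_i$ that add up to $\beta_y-\alpha_c$. By \eqref{balance}, all $\tau_A$ can be chosen to preserve weights.

The weight of $G\in\cG_c$ is the product of the weights of its labels at the undotted elements of $Q$. The weight of a pair $(z,F)$ whose walk ends at $c$ is the same product over the elements of $Q$ that are not on the walk. An application of $e$ moves labels without changing their weights, and then writes one new label, which belongs to the walk and is never moved again. So $\Phi$ preserves weights. Sum over all $G\in\cG_c^k$ with $s(G)=z$, and divide by
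$$\prod_{y\in Q}(\beta_y-\alpha_c)\prod_{y\notin Q\cup\min P}(h_y-1),$$
which is nonzero by Lemma \ref{hooks}.
\end{proof}

Put all $\alpha_i=1$ and sum over $k$. We find that the uniform random hook walk started at $z$ ends at $c$ with probability $\sum_{s_c(A)=z}\prod_{a\in A}(h_a-1)^{-1}$. Therefore
$$\sum_{c\in\min P}\ \sum_{s_c(A)=z}\ \prod_{a\in A}\frac1{h_a-1}=1\qquad\text{for every }z\in P.$$
This is a form, valid for all $P$ and $z$, of the variants with a prescribed starting square in \cite[\S\S6, 8]{Kon}. Its sum over $z$ is \eqref{branch}.

\section{A bijection for the hook length formula}\label{insertion}

In this section we build linear extensions from the top. Fix a top-down listing $q_1,\dots,q_n$ of $P$ as the reading order, and let $U$ be an upper set. An \emph{excited diagram} of $U$ is a subset $E\subseteq P$ whose sequence of colors, in reading order, is the sequence of colors of a top-down listing of $U$. This is the subword description of the excited diagrams of \cite[\S3]{NO}. Elements of one color form a chain, so the listing is unique, and each element of $E$ \emph{represents} a definite element of $U$.

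Let $\Xi(U)$ be the set of pairs $(E,L)$, where $E$ is an excited diagram of $U$ and $L$ assigns a label $L_q\in H_q$ to each $q\in E$. Then $\Xi(\emptyset)$ has one element, and $\Xi(P)=\prod_zH_z$.

\begin{thm}\label{insert}
For every upper set $U\ne P$ there is an explicit bijection
$$(P\setminus U)\times\Xi(U)\longrightarrow\bigsqcup_{p\in\max(P\setminus U)}\Xi(U\cup\set p)$$
that makes at most $|U|\,(n-|U|)$ bumps. The multiset of colors of the new labels consists of the colors of the old labels and the color of the inserted element of $P\setminus U$.
\end{thm}

We need one more consequence of (R1) and (R2).

\begin{lemma}\label{signs}
Let $T$ be an upper set, and let $i$ be a color that occurs in $P\setminus T$. Then $(\Lambda_T,\alpha_i)\in\set{1,0,-1}$. The value is $1$ if and only if $P\setminus T$ has a maximal element of color $i$, and $-1$ if and only if $T$ has a minimal element of color $i$.
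\end{lemma}

\begin{proof}
Let $p$ be the greatest element of color $i$ outside $T$. By (R2) for the upper set $T\cup\set{y\colon y>p}$, the difference $1-(\Lambda_T,\alpha_i)$ is the number of $y>p$ outside $T$ whose color is adjacent to $i$. By (R1), this number is zero exactly when $p$ is maximal in $P\setminus T$.

If $T$ has no element of color $i$, then $(\Lambda_T,\alpha_i)\ge0$. Otherwise let $p'$ be the least one. By (R2) for the upper set $T\setminus\set{y\colon y\le p'}$, the sum $1+(\Lambda_T,\alpha_i)$ is the number of $y<p'$ in $T$ whose color is adjacent to $i$. This is zero exactly when $p'$ is minimal in $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{insert}]
Let $E$ be an excited diagram of $U$, and let $U_t$ be the upper set represented by $E\cap\set{q_1,\dots,q_t}$. For $q=q_t\notin E$, define the \emph{sign} $\varepsilon_q=(\Lambda_{U_{t-1}},\alpha_q)$. The set $U_{t-1}$ has fewer elements of the color of $q$ than $P$ has, so Lemma \ref{signs} applies. We claim that
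\begin{equation}\label{balance2}
\alpha(P\setminus U)=\sum_{q\notin E}\varepsilon_q\beta_q.
\end{equation}
The vectors $\zeta_t=\sigma_{q_n}\cdots\sigma_{q_{t+1}}\Lambda_{U_t}$ go from $\zeta_0=\Lambda_P$ to $\zeta_n=\Lambda_U$, and
$$\zeta_t-\zeta_{t-1}=\sigma_{q_n}\cdots\sigma_{q_{t+1}}\bigl(\Lambda_{U_t}-\sigma_{q_t}\Lambda_{U_{t-1}}\bigr).$$
This is $0$ for $q_t\in E$, by (R2), and $\varepsilon_{q_t}\beta_{q_t}$ for $q_t\notin E$. Summing gives \eqref{balance2}. By Lemma \ref{hooks}(d) we obtain a color-preserving bijection
$$\tau_E\colon\ (P\setminus U)\sqcup\bigsqcup_{\varepsilon_q=-1}H_q\longrightarrow\bigsqcup_{\varepsilon_q=1}H_q,$$
for instance by listing both sides in reading order and matching the entries of each color term by term.

Let $X$ and $Y$ be the domain and the target in the theorem. Let $M^\pm$ be the set of quadruples $(E,L,q,y)$, where $(E,L)\in\Xi(U)$, the element $q\notin E$ has sign $\pm1$, and $y\in H_q$. Applying $\tau_E$ with $(E,L)$ fixed is a bijection $\varphi\colon X\sqcup M^-\to M^+$.

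We now define $\psi\colon M^+\to M^-\sqcup Y$. Given $(E,L,q_t,y)\in M^+$, let $p$ be the maximal element of $P\setminus U_{t-1}$ that has the color of $q_t$. Add $q_t$ to $E$, with the label $y$. There are two cases.

Suppose that $p\notin U$. Then $p$ is maximal in $P\setminus U$. Inserting $p$ into the listing of $U$ just after $U_{t-1}$ gives a top-down listing of $U\cup\set p$. So we have obtained an element of $\Xi(U\cup\set p)\subseteq Y$. Every element of $Y$ arises exactly once in this way: $q_t$ must be the element that represents $p$, and deleting it leaves an excited diagram of $U$ for which $q_t$ has sign $1$.

Suppose that $p\in U$. Then $p$ is represented in $E$ by some $q_{t'}$ with $t'>t$. We \emph{bump} $q_{t'}$, that is, we remove it from the diagram and pick up its label $y'$. Moving $p$ forward to the place just after $U_{t-1}$ keeps the listing of $U$ top-down. So $E'=(E\cup\set{q_t})\setminus\set{q_{t'}}$ is an excited diagram of $U$; let $L'$ denote its labels. The part of $E'$ before $q_{t'}$ represents $U_{t'}$, in which $p$ is minimal. Hence $q_{t'}$ has sign $-1$ for $E'$, and we have obtained $(E',L',q_{t'},y')\in M^-$.

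Every $(E',L',q_{t'},y')\in M^-$ arises exactly once in this way. By Lemma \ref{signs}, the upper set $T$ represented by the part of $E'$ before $q_{t'}$ has a unique minimal element $p$ with the color of $q_{t'}$, and $q_t$ must be the element that represents it. Postponing $p$ to the end of $T$ keeps the listing top-down. So replacing $q_t$ by $q_{t'}$ gives an excited diagram of $U$, for which $q_t$ has sign $1$. The labels are recovered in the evident way.

Thus $\psi$ is a bijection, and Lemma \ref{paths} gives a bijection $X\to Y$. Both $\varphi$ and $\psi$ preserve the multiset of colors. Every bump decreases $\sum_{q_t\in E}t$, so there are at most $|U|(n-|U|)$ bumps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
More generally, let $U$ be an upper set and $N=n-|U|$. Start with an element of $\Xi(U)$ and numbers $d_j\in[j]$ for $j=N,\dots,1$. When $j$ elements lie outside the current upper set, insert the $d_j$-th of them in reading order by Theorem \ref{insert}, and record the element $p$ by which the upper set grows. The record is a top-down listing of $P\setminus U$, and it allows us to undo each insertion. We get a bijection
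\begin{equation}\label{skew}
\Xi(U)\times[N]\times\dots\times[1]\longrightarrow\cL(P\setminus U)\times\prod_{z\in P}H_z.
\end{equation}
There are at most $\sum_{j=0}^{n-1}j(n-j)\le n^3/6$ bumps, and $\varphi^{\pm1}$ and $\psi^{\pm1}$ take polynomial time. The theorem is the case $U=\emptyset$.
\end{proof}

Counting both sides of \eqref{skew} gives the skew hook length formula of \cite{NO},
$$|\cL(P\setminus U)|=N!\,\sum_E\prod_{z\notin E}\frac1{h_z},$$
where $E$ runs over the excited diagrams of $U$. If we keep track of colors, Theorem \ref{insert} says that the polynomials $Z_U=\sum_E\prod_{q\in E}\beta_q$ satisfy $\alpha(P\setminus U)\,Z_U=\sum_pZ_{U\cup\set p}$. Iterating and dividing by $Z_P$, we obtain the multivariate formula of \cite{NO}:
$$\sum_{(z_1,\dots,z_N)}\ \prod_{j=1}^N\frac1{\alpha_{z_j}+\dots+\alpha_{z_N}}=\sum_E\prod_{z\notin E}\frac1{\beta_z}.$$
The sum on the left is over the top-down listings of $P\setminus U$.

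\section{Final remarks}\label{final}

\subsection{}\label{wording}
Our (P2) and (P3) are the properties that \cite{Kon} uses for diagrams. The conjecture as printed differs from them in two places. Its (P2) has $\not\ge$, a misprint for the $\not\le$ of \cite[\S2]{Kon}. Its (P3) leaves the condition $z\ne s(G')$ tacit. That condition is needed even for a chain $c<a$. There the arrangement $G'$ with one dot must have $s(G')=a=G'_a$, and no arrangement has two dots.

\subsection{}
The definition of $s$ was suggested by Schubert calculus. Localizations of Chern--Schwartz--MacPherson classes of Schubert cells can be computed both by sums over subwords \cite{Su} and by sums over paths in the Bruhat graph \cite{MNS}, and Theorem \ref{weighted} is an identity of this type. If we multiply it by $t^k$ and sum over $z$ and $k$, the right-hand side becomes $\prod_{a\in A_c}(1+t/(\beta_a-\alpha_c))$. That product formula is closely related to \cite{Nak,NOk}, and we do not claim it as new.

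\subsection{}
The recursion for $Z_U$ is the equivariant Chevalley rule, evaluated with Billey's formula \cite{Bil}. Its use for hook formulas goes back to Naruse, see \cite{NO}. For skew shapes and skew shifted shapes, Konvalinka \cite{Kon2,Kon3} proved versions of this recursion by other bumping algorithms. Bumping of letters in reduced words is also familiar from \cite{BB,Lit}. What Section \ref{insertion} adds is a bijection on the hooks themselves, for all $d$-complete posets, with a polynomial bound.

\subsection{}
Section \ref{insertion} uses only (R1), (R2) and the fact that $H_q$ is a colored set whose colors add up to $\beta_q$. It therefore applies to the heap of any dominant minuscule element $w$ of a symmetrizable Kac--Moody Weyl group \cite{Ste}, simply laced or not. One reads $(\,\cdot\,,\alpha_i)$ as the pairing with the coroot $\alpha_i^\vee$, and takes for $H_q$ any such colored set. The only change is that the elements counted in Lemma \ref{signs} acquire positive multiplicities. This gives a bijective proof of Peterson's formula $\ell(w)!/\prod_q\operatorname{ht}\beta_q$ for the number of reduced words of $w$.

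\subsection{}
The weights in Theorem \ref{weighted} depend on $c$. So that theorem does not contain the row and column weights of \cite{CKP} and \cite[\S6]{Kon}, which are common to all corners. We have not addressed the problem of complementary formulas posed in \cite[\S8]{Kon}.

\end{document}
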